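\documentclass[a4paper,leqno]{article}
\usepackage[british]{babel}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Atoms}{\mathcal{A}}
\newcommand{\Simples}{\mathcal{D}}
\newcommand{\pSimples}{\mathcal{D}^{\circ}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\pd}{\mathrm{pd}}
\newcommand{\E}{\mathbf{E}}
\DeclareMathOperator{\cl}{cl}
\let\le\leqslant
\let\ge\geqslant

\begin{document}

\title{Expected penetration distance by a telescoping sum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Gebhardt and Tawn proved that the expected penetration distance in a Garside monoid is uniformly bounded if penetration sequences have a smaller exponential growth rate than normal forms. Their proof uses the precise orders of growth of two regular languages. We show that the relevant sum telescopes once a single linear system has been solved, so that these orders of growth are not needed.

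The same computation gives an explicit constant and an exponential tail bound. We also include an elementary proof of the other half of their criterion, which concerns monoids whose normal form graph is strongly connected.
\end{abstract}

\section{Introduction}

Computations in braid groups, and in Garside groups in general, are usually carried out on normal forms. Multiplying an element $x$ on the right by a generator starts a chain of modifications that travels leftwards through the normal form of $x$. The cost of the multiplication is governed by the \emph{penetration distance}, which counts the factors that are altered other than by conjugation with the Garside element.

Gebhardt and Tawn \cite{GT14} recorded these chains as \emph{penetration sequences} and compared their exponential growth rate $\alpha$ with the growth rate $\beta$ of normal forms. Suppose that $x$ is uniformly distributed among the elements of infimum $0$ and canonical length $k$, and that it is multiplied by a uniformly distributed atom. Their main result \cite[Theorem~4.7]{GT14} says that the expected penetration distance is bounded independently of $k$ if $\alpha<\beta$. Its companion \cite[Theorem~4.8]{GT14} says that the expectation tends to infinity if $\alpha=\beta$ and the graph describing normal forms is strongly connected. The same authors later showed that strong connectivity forces $\alpha<\beta$ \cite{GT16}, so the second situation never arises. To deduce boundedness, the later paper appeals to the earlier one.
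\medskip

The main point in the first result is that the graph is arbitrary. It may have several strongly connected components, and the number $g_k$ of normal forms of length $k$ cannot be assumed to be comparable to $\beta^k$. Nevertheless, the ratios $g_{k-i}/g_k$ must be controlled for all $i$ and $k$ at once. In \cite{GT14} this is done with a theorem of Shur on regular languages, which gives the orders of growth $\Theta(k^p\alpha^k)$ and $\Theta(k^q\beta^k)$. The expectation is then split into two sums that are estimated separately.

We keep the counting step of \cite{GT14}, which cuts a normal form into an initial part and a penetrated part, and we replace all of the asymptotic analysis by one identity. Let $M$ be the adjacency matrix of the graph, and pick $\gamma$ between $\alpha$ and $\beta$ such that $M-\gamma I$ is invertible. The sum to be estimated is then dominated by a finite geometric series in $M$ and $\gamma$, which telescopes. The argument uses no structure theory of regular languages, no Jordan form and no Perron--Frobenius theory, and it does not need an automaton for penetration sequences.
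\medskip

Section~\ref{S:Background} fixes the notation and lists the standard facts that we use. In Section~\ref{SS:PSeq} we link the penetration distance to penetration sequences, and in Section~\ref{SS:Bounded} we prove the main theorem. Section~\ref{SS:Rates} treats the strongly connected case, so that both halves of the criterion are established here. None of the proofs relies on a result of \cite{GT14} or \cite{GT16}. The conjectures of \cite{GT14} on braids of given word length are not addressed.

\section{Background}\label{S:Background}

The material in this section is classical; see \cite{Deh02} and \cite[Chapter~9]{Eps92}.

Throughout, $G^+$ is a Garside monoid with unit $\id$ and Garside element $\Delta$, viewed inside its group of fractions. We write $x\preccurlyeq y$ if $y\in xG^+$. This is a lattice order, and its meet $\wedge$ satisfies $xy\wedge xz=x(y\wedge z)$. Conjugation by $\Delta$ is an automorphism of $G^+$; in particular, $x\Delta\preccurlyeq y\Delta$ implies $x\preccurlyeq y$.

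The set $\Simples=\{s\in G^+: s\preccurlyeq\Delta\}$ of \emph{simple elements} is finite and contains the set $\Atoms$ of atoms. Every element other than $\id$ has an atom as a prefix. We put $\pSimples=\Simples\setminus\{\id,\Delta\}$ and $n=|\pSimples|$. The map $s\mapsto\partial s=s^{-1}\Delta$ permutes $\pSimples$. For $s\in\Simples$ and $w\in G^+$, the relations $\Delta=s\,\partial s$ and $\partial s\preccurlyeq\Delta$ give
\begin{equation}\label{E:Head}
 \Delta\wedge sw=s(\partial s\wedge w)
 \qquad\text{and}\qquad
 \partial s\wedge w=\partial s\wedge(\Delta\wedge w)\;.
\end{equation}

Each $x\in G^+$ has a unique \emph{normal form} $x=x_1\cdots x_r$ with $x_j\in\Simples\setminus\{\id\}$ and $\partial x_j\wedge x_{j+1}=\id$ for $j<r$. It satisfies $x\wedge\Delta^j=x_1\cdots x_j$ for $j\le r$. The factors equal to $\Delta$ come first, and their number $\inf(x)$ is the largest $j$ with $\Delta^j\preccurlyeq x$. The number of the remaining factors is the \emph{canonical length} $\cl(x)$.

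\subsubsection*{Counting normal forms}

Let $G^+_{(k)}$ be the set of elements of infimum $0$ and canonical length $k$, and let $g_k=|G^+_{(k)}|$. We denote the uniform probability measures on $G^+_{(k)}$ and $\Atoms$ by $\nu_k$ and $\mu_\Atoms$. In order that all the measures $\nu_k$ exist, we assume $g_k>0$ for all $k$.

Let $\Gamma$ be the directed graph with vertex set $\pSimples$ and an edge $s\to t$ whenever $\partial s\wedge t=\id$. (This graph is called $\Gamma\setminus\{1_\Gamma\}$ in \cite{GT14}.) The elements of $G^+_{(k)}$ correspond to the paths with $k$ vertices in $\Gamma$. Thus, if $M$ is the adjacency matrix of $\Gamma$ and $e$ is the column vector of $n$ ones, then
\begin{equation}\label{E:Count}
 g_k=e^{\mathsf T}M^{k-1}e\qquad(k\ge1)\;.
\end{equation}

We also use Fekete's lemma: if non-negative numbers $a_k$ satisfy $a_{k+l}\le a_ka_l$ for all $k,l\ge1$, then the sequence $a_k^{1/k}$ converges to its infimum.

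\section{Penetration distance}

\subsection{Penetration sequences}\label{SS:PSeq}

\begin{definition}[{\cite[Definitions 3.2 and 4.2]{GT14}}]\label{D:PSeq}
For $x,y\in G^+$, the \emph{penetration distance} is $\pd(x,y)=\cl(x)-j$, where $j\in\{0,\ldots,\cl(x)\}$ is maximal subject to
\[
 x\Delta^{-\inf(x)}\wedge\Delta^j=xy\Delta^{-\inf(xy)}\wedge\Delta^j\;.
\]
A \emph{penetration sequence} of length $k$ is a word $(s_k,m_k)\cdots(s_1,m_1)$ over $\pSimples\times\pSimples$ such that $m_1\preccurlyeq\partial s_1$ and, for $1\le j<k$,
\[
 s_{j+1}\to s_j\;,\qquad s_jm_j\ne\Delta\;,\qquad m_{j+1}=\partial s_{j+1}\wedge s_jm_j\;.
\]
\end{definition}

Let $p_k$ be the number of penetration sequences of length $k$. Cutting a penetration sequence or a path into two pieces gives two objects of the same kind. By Fekete's lemma, the \emph{exponential growth rates}
\[
 \alpha=\lim_{k\to\infty}p_k^{1/k}
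 \qquad\text{and}\qquad
 \beta=\lim_{k\to\infty}g_k^{1/k}\ge1
\]
therefore exist, and we have
\begin{equation}\label{E:Fekete}
 \beta^k\le g_k\qquad\text{and}\qquad g_{k+1}\le n\,g_k\;.
\end{equation}

The two notions in Definition~\ref{D:PSeq} are linked by the following observation. It is used without proof in \cite{GT14}, and we verify it for completeness.

\begin{lemma}\label{L:Suffix}
Let $x\in G^+_{(k)}$ have normal form $s_k\cdots s_1$, and let $y\in\Simples$. If $1\le i\le\pd(x,y)$, then there is a penetration sequence of the form $(s_i,m_i)\cdots(s_1,m_1)$.
\end{lemma}

\begin{proof}
Put $w_j=s_{j-1}\cdots s_1y$ and $m_j=\partial s_j\wedge w_j$; note that $m_j\ne\Delta$. By \eqref{E:Head}, we have $s_jm_j=\Delta\wedge w_{j+1}$ and $m_{j+1}=\partial s_{j+1}\wedge s_jm_j$ for $j<k$. So it suffices to show that $m_j\ne\id$ and $\Delta\not\preccurlyeq w_j$ for all $j\le i$.

Suppose that this fails for some $j\le i$. Put $\varepsilon=0$ if $m_j=\id$, and $\varepsilon=1$ otherwise. Then $w=w_j\Delta^{-\varepsilon}$ lies in $G^+$ and satisfies $\partial s_j\wedge w=\id$. For $\varepsilon=0$ this is clear. For $\varepsilon=1$, the relation $w\Delta=w_j\preccurlyeq s_{j-1}\cdots s_1\Delta$ gives $w\preccurlyeq s_{j-1}\cdots s_1$, while $\partial s_j\wedge(s_{j-1}\cdots s_1)=\id$ by \eqref{E:Head}.

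The normal form of $xy\Delta^{-\varepsilon}=s_k\cdots s_jw$ thus begins with $s_k,\ldots,s_j$. Hence $\inf(xy)=\varepsilon$ and $\pd(x,y)\le j-1<i$, a contradiction.
\end{proof}

\subsection{Bounded expected penetration distance}\label{SS:Bounded}

We now prove \cite[Theorem~4.7]{GT14}. At no extra cost, the random atom can be replaced by the worst simple element for the given $x$, so we put
\[
 \pd^*(x)=\max_{y\in\Simples}\pd(x,y)\;.
\]

\begin{theorem}\label{T:Bounded}
If $\alpha<\beta$, then $\E_{\nu_k}[\pd^*]$, and hence also $\E_{\nu_k\times\mu_\Atoms}[\pd]$, is bounded independently of $k$.
\end{theorem}

\begin{proof}
Choose a number $\gamma$ with $\alpha<\gamma<\beta$ that is not one of the finitely many eigenvalues of $M$. There are then a constant $C>0$ and a real vector $v$ with
\[
 p_i\le C\gamma^{i-1}\quad\text{for all }i\ge1
 \qquad\text{and}\qquad
 Mv-\gamma v=e\;.
\]
Let $\|v\|$ be the largest absolute value of an entry of $v$. Using \eqref{E:Count}, the non-negativity of $M$, and \eqref{E:Fekete}, we obtain
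\begin{equation}\label{E:Telescope}
\begin{aligned}
 \sum_{i=1}^k\gamma^{i-1}g_{k-i+1}
 &=\sum_{i=1}^k e^{\mathsf T}\big(\gamma^{i-1}M^{k-i+1}-\gamma^{i}M^{k-i}\big)v\\
 &=e^{\mathsf T}M^kv-\gamma^ke^{\mathsf T}v
 \;\le\;\|v\|\,(g_{k+1}+n\gamma^k)
 \;\le\;2n\|v\|\,g_k\;.
\end{aligned}
\end{equation}

For $1\le i\le k$, an element of $G^+_{(k)}$ is determined by its first $k-i+1$ factors together with its last $i$ factors. By Lemma~\ref{L:Suffix}, at most $g_{k-i+1}\,p_i$ of these elements satisfy $\pd^*\ge i$. Therefore
\[
 \E_{\nu_k}[\pd^*]=\sum_{i=1}^k\nu_k(\pd^*\ge i)
 \le\frac{C}{g_k}\sum_{i=1}^k\gamma^{i-1}g_{k-i+1}
 \le 2nC\|v\|\;.\qedhere
\]
\end{proof}

\begin{corollary}
If $\alpha/\beta<\theta<1$, then there is a constant $K$ such that $\nu_k(\pd^*\ge i)\le K\theta^i$ for all $i,k\ge1$.
\end{corollary}

\begin{proof}
In the preceding proof, choose $\gamma>\alpha/\theta$. The probability vanishes for $i>k$. For $i\le k$, keeping only the $i$-th term on the left of \eqref{E:Telescope} shows that it is at most $2n\|v\|\,p_i\gamma^{1-i}$, which is $O(\theta^i)$ because $\alpha<\gamma\theta$.
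\end{proof}

\begin{example}
Let $G^+=\langle A,B\mid ABA=BB\rangle^+$ with $\Delta=BBB$, as in \cite[Section~4.1]{GT14}; here $\alpha=0$ and $\beta=2$. In $\Gamma$, each of $A$, $BA$ and $BB$ has the successors $A$ and $AB$, each of $AB$ and $BAB$ has the successors $B$, $BA$ and $BAB$, and the vertex $B$ has no successor. For $\gamma=1$, the vector $v$ takes the values $2$, $1$ and $-1$, respectively, on these three sets of vertices. For $k=3$, the identity in \eqref{E:Telescope} reads $25+12+6=50-7$. Note that $\Gamma$ is not strongly connected and that $v$ is not positive.
\end{example}

\paragraph{Remark} Solving a linear equation in order to make a sum telescope is a familiar device; the Poisson equation of a Markov chain is used in the same way. It is available here because the gap between $\alpha$ and $\beta$ leaves room to avoid the eigenvalues of $M$.

\subsection{Comparing the exponential growth rates}\label{SS:Rates}

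The inequality $\alpha<\beta$ in the next theorem is due to Gebhardt and Tawn \cite{GT16}. We include a direct proof to keep the criterion self-contained, and claim priority neither for the inequality nor for the ideas behind the proof. Stopping the modification of a normal form by a prescribed subword is the idea behind the blocking braids of Caruso and Wiest \cite{CW17}, and the loss of growth caused by forbidding a subword appears for braids in \cite[Lemma~3.5]{Car17}. The weights $u(t)$ below are the usual subinvariant vector of a non-negative matrix; compare \cite{VJ67}.

\begin{theorem}\label{T:Gap}
If $\Gamma$ is strongly connected, then $\alpha\le\beta-\beta^{-n}<\beta$.
\end{theorem}

\begin{proof}
Call $c\in\pSimples$ a \emph{coatom} if $\partial c$ is an atom. In a penetration sequence of length $k+1$, none of $s_k,\ldots,s_1$ is a coatom, since for $j\le k$ the prefix $m_j$ of $\partial s_j$ differs from both $\id$ and $\partial s_j$. On the other hand, every vertex $t$ has a coatom among its predecessors: take an edge $s\to t$ and an atom $a\preccurlyeq\partial s$; then $a\wedge t=\id$, so $\partial^{-1}a\to t$.

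Fix $z>\beta$ and put $u(t)=\sum_{k\ge1}g_k(t)z^{-k}$, where $g_k(t)$ counts the paths with $k$ vertices that end at $t$. These weights are finite and positive. Appending an edge to a path gives $\sum_{s\to t}u(s)\le z\,u(t)$. Appending a path from $t$ to $s$ with at most $n$ edges gives $u(s)\ge z^{-n}u(t)$ for all $s$ and $t$. Omitting the coatoms from the sum, we find for every $t$ that
\begin{equation}\label{E:Loss}
 \sum_{\substack{s\to t\\ s\text{ not a coatom}}}u(s)\le(z-z^{-n})\,u(t)\;.
\end{equation}

Let $h_k$ be the sum of $u(s_k)$ over all paths $s_k\to\cdots\to s_1$ without coatoms. By \eqref{E:Loss}, we have $h_{k+1}\le(z-z^{-n})h_k$. A penetration sequence of length $k+1$ is determined by such a path together with $s_{k+1}$ and $m_1$, whence $p_{k+1}\le n^2h_k/\min_t u(t)$. It follows that $\alpha\le z-z^{-n}$, and we let $z$ decrease to $\beta$.
\end{proof}

\begin{corollary}
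If $\Gamma$ is strongly connected, then $\E_{\nu_k\times\mu_\Atoms}[\pd]$ is bounded independently of $k$. Moreover, the implication of \cite[Theorem~4.8]{GT14},
\[
 \Gamma\text{ strongly connected and }\alpha=\beta
 \quad\Longrightarrow\quad
 \lim_{k\to\infty}\E_{\nu_k\times\mu_\Atoms}[\pd]=\infty\;,
\]
holds, because its hypothesis is never satisfied.
\end{corollary}

\begin{proof}
Theorem~\ref{T:Gap} gives $\alpha<\beta$, so Theorem~\ref{T:Bounded} applies and $\alpha=\beta$ is impossible.
\end{proof}

\end{document}
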